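\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{assumption}[lemma]{ASSUMPTION}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{REMARK}
\newtheorem{remarks}[lemma]{REMARKS}
\newtheorem{example}[lemma]{EXAMPLE}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\Ht}{\tilde{\mathcal H}^+(X)}
\newcommand{\ve}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\kap}{\operatorname{cap}}
\newcommand{\kapo}{\operatorname{cap}^\ast}

\title{Wiener's test and Liouville property for Hunt\\
processes without doubling of the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
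Consider a Hunt process on a locally compact space $X$ with a Green function
$G>0$. W.~Hansen proved the Liouville property and Wiener's test at infinity
when $G\approx g\circ\rho$, where $\rho$ is a metric and $g$ is a decreasing
function with the doubling property.

We show that on $\R^d$, and on every proper geodesic space with a uniformly
doubling measure, both results hold for \emph{every} decreasing $g$, once the
test is written with the level sets of $G$. Our hypothesis also admits
non-radial $G$, and the test becomes quantitative: the probability of hitting
an arbitrary set $A$ from $x\notin A$ is comparable to
$\min\{1,\int_0^\infty \kapo(A\cap\{G(\cdot,x)>t\})\,dt\}$.
For isotropic unimodal L\'evy processes we obtain criteria for unavoidable
sets, regular points and unavoidable unions of balls without any scaling
condition.

For arbitrary metric spaces and continuous $g$ we find the exact conditions.
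Doubling is necessary for Wiener's test, whereas the Liouville property is
equivalent to a much weaker condition, which admits $g(r)=\exp(-r^\beta)$,
$0<\beta<1$.

This extends work of W.~Hansen and of A.~Mimica and Z.~Vondra\v cek.
\end{abstract}

\section{Preliminaries and main results}

Throughout, $X$ is a locally compact space having a countable base and
$(X,\W)$ is a balayage space with $1\in\W$. Thus $\W$ is the cone of excessive
functions of a Hunt process on $X$, and its elements are lower semicontinuous
(see \cite{BH}; our terminology is that of \cite{Ha}). For $A\subset X$ and
$u\in\W$, reduced functions and reduced measures are given by
\[
 R_u^A:=\inf\{w\in\W\colon w\ge u\text{ on }A\},\qquad
 \int u\,d\ve_x^A=R_u^A(x).
\]
If $A$ is a Borel set, $R_1^A(x)$ is the probability that the process started
at $x$ ever enters $A$. A set $A$ is \emph{unavoidable} if $R_1^A=1$, and
\emph{avoidable} otherwise.

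We write $\Ht$ for the set of Borel functions $u\colon X\to[0,\infty]$ with
$\int u\,d\ve_x^{X\setminus V}=u(x)$ for all relatively compact open $V$ and
all $x\in V$. It contains the positive harmonic functions on $X$. The
\emph{Liouville property} means that $\Ht$ consists of constants. We shall use
the following facts from \cite[Lemma 2.2, Proposition 2.3]{HN}.

\begin{proposition}\label{zero-one}
Suppose that the function $1$ is harmonic.
\begin{itemize}
\item[\rm(a)] If $\inf_X R_1^A>0$, then $A$ is unavoidable.
\item[\rm(b)] An unavoidable set stays unavoidable when a relatively compact
set is removed from it.
\end{itemize}
\end{proposition}

The next assumption is in force in the whole paper.

\begin{assumption}\label{green}
There is a Borel function $G\colon X\times X\to(0,\infty]$ such that each
$G(\cdot,y)$ is a potential which is harmonic on $X\setminus\{y\}$, and each
potential has the form $G\mu:=\int G(\cdot,y)\,d\mu(y)$ for a measure $\mu$.
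\end{assumption}

For open sets $U$ and arbitrary sets $A$ let
\[
\begin{aligned}
 \kap U&:=\sup\{\|\mu\|\colon \mu(X\setminus U)=0,\ G\mu\le1\},\\
 \kapo A&:=\inf\{\kap U\colon U\text{ open},\ A\subset U\}.
\end{aligned}
\]
The set function $\kapo$ is increasing and countably subadditive. We record
three standard facts (cf.\ \cite[Section 1]{Ha}). Every $G\mu$ belongs to $\W$,
and by the minimum principle \cite[III.6.6]{BH}, for open $U$ and $w\in\W$,
\begin{equation}\label{dom}
 \mu(X\setminus U)=0,\quad G\mu\le w\text{ on }U
 \quad\Longrightarrow\quad G\mu\le w\text{ on }X.
\end{equation}
Considering the open sets $\{w>1-\ve\}$, we see that $R_1^A$ is the infimum of
the functions $R_1^U$ with $U\supset A$ open. Hence, for Borel sets $F$,
\begin{equation}\label{dom2}
 \mu(X\setminus F)=0,\quad G\mu\le a\text{ on }X
 \quad\Longrightarrow\quad G\mu\le a\,R_1^F.
\end{equation}
Finally, if $U$ is open, then $R_1^U$ is the supremum of the functions $R_1^V$,
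where $V$ is open and $\overline V$ is compact in $U$ \cite[VI.1.7]{BH}. Each
$R_1^V$ is the potential of a measure on $\overline V$. Therefore
\begin{equation}\label{upper}
 R_1^U(x)\le \kap U\cdot\sup\nolimits_{z\in U}G(x,z).
\end{equation}

Given a metric $\rho$, we denote by $B(x,r)$ the \emph{closed} ball
$\{\rho(x,\cdot)\le r\}$. For a decreasing function
$g\colon[0,\infty)\to(0,\infty]$, we call $(X,\W)$ a \emph{$g$-space} if $1$ is
harmonic and there is a metric $\rho$ for $X$, with compact balls, such that
$G\approx g\circ\rho$. The main results of \cite{Ha} concern $g$-spaces with
\begin{equation}\label{doubling}
 \limsup\nolimits_{r\to\infty}\,g(r)/g(2r)<\infty .
\end{equation}
They state that the Liouville property holds and that, for $x_0\in X$, $R>0$
and $\gamma>1$, a set $A$ is unavoidable if and only if
\begin{equation}\label{old-test}
 \sum\nolimits_{n\in\N} g(\gamma^nR)\,
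 \kapo\bigl(A\cap\{\gamma^nR\le\rho(x_0,\cdot)<\gamma^{n+1}R\}\bigr)=\infty .
\end{equation}

Our first two theorems use the following hypothesis instead. It does not
restrict the speed or the regularity of the decay of $G$.

\begin{assumption}\label{geo}
There are a metric $\rho$ for $X$ with compact balls, a Radon measure $\lambda$
and $c\ge1$ such that, for all $x,y,z\in X$ and $r>0$:
\begin{itemize}
\item[\rm(a)] $G(x,y)\le c\,G(y,x)$, and $G(x,z)\le c\,G(x,y)$ if
$\rho(x,y)\le\rho(x,z)$;
\item[\rm(b)] $0<\lambda(B(x,2r))\le c\,\lambda(B(x,r))$;
\item[\rm(c)] $\lambda(B(y,s))\le c\,\lambda(B(y,s)\cap B(x,r))$ if
$y\in B(x,r)$ and $0<s\le r$;
\item[\rm(d)] $G(1_{B(x,r)}\lambda)\le c\,E(x,r)<\infty$ on $X$, where
\[
 E(x,r):=\int_{B(x,r)}G(x,z)\,d\lambda(z).
\]
\end{itemize}
\end{assumption}

\begin{proposition}\label{radial}
Let $\rho$ be a geodesic metric for $X$ with compact balls. Let $\lambda$
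satisfy {\rm(b)} and $\lambda(B(y,r))\le c\,\lambda(B(x,r))$ for all $x,y,r$.
If $G\approx g\circ\rho$ for some decreasing $g$, then Assumption~\ref{geo}
holds, with a larger constant.
\end{proposition}

\begin{proof}
Property (a) is clear. For (c), let $w$ be the point on a geodesic from $y$ to
$x$ at distance $\min\{s/2,\rho(x,y)\}$ from $y$. Then
$B(w,s/2)\subset B(y,s)\cap B(x,r)$ and $B(y,s)\subset B(w,2s)$.

For $t>0$ let $Q_y:=\{g(\rho(y,\cdot))>t\}$. This is an open or closed ball
about $y$ whose radius, possibly $0$ or $\infty$, does not depend on $y$. With
$B:=B(x,r)$,
\[
 \lambda(B\cap Q_y)\le\min\{\lambda(B),c\lambda(Q_x)\}\le c\,\lambda(B\cap Q_x).
\]
Integration over $t$ gives the first inequality in (d). In the same way,
$E(x,r)\approx E(y,r)$ for all $x,y$. Now take a measure $\mu\ne0$ on $B$ with
$G\mu\le1$. By (a), $G(1_{B(x,2r)}\lambda)$ is $\mu$-integrable. So
$E(y,r)<\infty$ for some $y\in B$, and hence $E(x,r)<\infty$.
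\end{proof}

\begin{theorem}[Hitting probabilities]\label{hit}
Under Assumption~\ref{geo} there is $C\ge1$, depending only on $c$, such that
for all $x\in X$ and $A\subset X\setminus\{x\}$,
\[
 C\inv\min\{1,I(A,x)\}\le R_1^A(x)\le C\min\{1,I(A,x)\},
\]
where $I(A,x):=\int_0^\infty\kapo(A\cap\{G(\cdot,x)>t\})\,dt$.
\end{theorem}

\begin{theorem}[Liouville property and Wiener's test]\label{wiener}
Suppose that Assumption~\ref{geo} holds and that $1$ is harmonic. Then the
Liouville property holds. Moreover, for every $x_0\in X$, a set $A\subset X$ is
unavoidable if and only if
\begin{equation}\label{test}
 \int_0^1\kapo\bigl(A\cap\{G(\cdot,x_0)>t\}\bigr)\,dt=\infty .
\end{equation}
\end{theorem}

If nothing is known about the metric, the admissible functions $g$ can be
described exactly.

\begin{theorem}\label{exact}
Let $g\colon[0,\infty)\to(0,1]$ be a decreasing bijection.
\begin{itemize}
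\item[\rm(a)] Every $g$-space has the Liouville property if and only if
\begin{equation}\label{L}
 \inf_{s>0}\ \sup_{n\in\N}\ \frac{g(r_n+s)}{g(r_n)}>0
 \qquad\text{for every sequence }r_n\to\infty .
\end{equation}
\item[\rm(b)] The test \eqref{test} is valid in every $g$-space if and only if
\eqref{doubling} holds. The same is true of the test \eqref{old-test}.
\end{itemize}
Both ``if'' parts hold for every decreasing $g$.
\end{theorem}

Condition \eqref{L} follows from \eqref{doubling}. It also holds whenever
$g(r+1)/g(r)\to1$, for instance if $g(r)=\exp(-r^\beta)$ with $0<\beta<1$, or if
$g(r)=\exp(-r/\log r)$ for large $r$.

Next, let $\mathfrak X$ be an isotropic unimodal L\'evy process on $\R^d$ which
is not a compound Poisson process, and let $p_t$ be its transition densities.
Fix $q\ge0$, with $q>0$ if $\mathfrak X$ is recurrent. Let $\W$ be the cone of
$q$-excessive functions and
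\[
 G(x,y)=g(|x-y|):=\int_0^\infty e^{-qt}p_t(x-y)\,dt .
\]
We suppose that $g(0)=\infty$, which is automatic for $d\ge2$. Put
\[
 V(r):=\int_{B(0,r)}g(|x|)\,dx,\qquad \kappa(r):=|B(0,r)|/V(r).
\]
Balls $B(z,r_z)$, $z\in Z$, are \emph{regularly located} if the mutual distances
of the centers are bounded below, every ball of some fixed radius meets $Z$, and
$r_z=\phi(|z|)$ for a decreasing function $\phi\colon[0,\infty)\to(0,\infty)$.

\begin{corollary}\label{levy}
For every such process the following hold.
\begin{itemize}
\item[\rm(a)] Theorem~\ref{hit} holds with a constant depending only on $d$.
\item[\rm(b)] The origin is regular for a Borel set $A\not\ni0$ if and only if
\[
 \int_1^\infty\kapo(A\cap\{G(\cdot,0)>t\})\,dt=\infty .
\]
\item[\rm(c)] If $q=0$, a set is unavoidable if and only if \eqref{test} holds.
A union of regularly located balls is unavoidable if and only if
\[
 \int_1^\infty r^{d-1}g(r)\,\kappa(\phi(r))\,dr=\infty .
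\]
\end{itemize}
\end{corollary}

\begin{remarks}
1. The closest earlier result is that of \cite{Ha}. It is recovered, together
with Theorems \ref{hit} and \ref{wiener}, from one criterion
(Proposition~\ref{criterion}). The criterion is a second moment estimate. Such
estimates for Wiener's test go back to Lamperti \cite{La}, and they also underlie
the comparison of hitting probabilities with Martin capacity in \cite{BPP}. The
new steps are Propositions \ref{harnack} and \ref{count}. They measure scales by
$E(x,\cdot)$, which is always doubling, and they bound the expected number of
level shells \emph{visited} at one scale, although the number of shells at that
scale may be unbounded.

2. Wiener tests are known for random walks with finite variance \cite{IM,U}, for
graphs with volume doubling and a Poincar\'e inequality \cite{DS,Hao}, for certain
subordinate processes \cite[Appendix B]{SW}, and for operators of fractional order
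(see \cite{BBK} and its references). For unimodal L\'evy processes, unions of balls
were treated in \cite{MV} under a lower scaling condition and in \cite{Ha2,Ha}
under conditions that include \eqref{doubling}. Capacities and hitting
probabilities of single balls are estimated without scaling in \cite{Gr,GK}. In the
class of Corollary~\ref{levy}, both \eqref{doubling} (Remark~\ref{nondoubling}) and
the scale invariant Harnack inequality \cite{GK} can fail.

3. By Theorem~\ref{exact}, some geometric hypothesis is needed in
Theorem~\ref{wiener}. We do not claim that Assumption~\ref{geo} is the weakest one.
In particular, we do not know whether the conclusions of Theorem~\ref{wiener} hold
in every geodesic $g$-space with a doubling measure that is not uniform.
\end{remarks}

\section{Liouville property}

The first result needs no metric. The approximation by potentials in its proof is
taken from \cite[Section 2]{Ha}.

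\begin{proposition}\label{liou}
Suppose that $1$ is harmonic and that the Liouville property fails. Then, for every
$x_0\in X$, there are points $x_i\in X$ and a sequence $z_n\to\infty$ such that
\[
 G(x_i,z_n)\le 2^{-i}G(x_0,z_n)\qquad\text{for all }i,n\in\N .
\]
\end{proposition}

\begin{proof}
Subtracting the infimum from a non-constant function, we obtain $u\in\Ht$ with
$u\ne0$ and $\inf u=0$. We have $u\in\W$ (see \cite[proof of Corollary 2.2]{Ha}).

Let $K$ be compact. Choose continuous functions $\varphi_m\ge0$ with compact support
in $X\setminus K$ which increase to $1_{X\setminus K}u$. The smallest majorant of
$\varphi_m$ in $\W$ is a potential which is harmonic outside the support of
$\varphi_m$ \cite[III.2.4, III.5.6]{BH}. So it equals $G\mu_m$ with $\mu_m(K)=0$.
These potentials increase to some $v\in\W$ with $v\le u$ and $v=u$ on $X\setminus K$.
If $V\supset K$ is open and relatively compact, then
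$v(x)\ge\int u\,d\ve_x^{X\setminus V}=u(x)$ for $x\in V$. Thus $G\mu_m\uparrow u$.
In particular $u(x_0)>0$, since $G>0$.

Fix $0<a<u(x_0)$ and points $x_i$ with $u(x_i)\le4^{-i}a$. For every compact $K$ we
have found a measure $\mu$ with $\mu(K)=0$, $G\mu\le u$ and $G\mu(x_0)>a$. Then
\[
 \int\sum\nolimits_{i\ge1}2^iG(x_i,z)\,d\mu(z)\le a<\int G(x_0,z)\,d\mu(z).
\]
So $\sum_i2^iG(x_i,z)<G(x_0,z)$ for some $z\notin K$. It remains to let $K$ run
through an exhaustion of $X$.
\end{proof}

\begin{corollary}\label{L-suff}
If \eqref{L} holds, every $g$-space has the Liouville property.
\end{corollary}

\begin{proof}
Otherwise take $x_i,z_n$ as above and put $r_n:=\rho(x_0,z_n)$,
$s_i:=\rho(x_0,x_i)$. Then $r_n\to\infty$ and $g(r_n+s_i)\le C2^{-i}g(r_n)$ for all
$i,n$, contrary to \eqref{L}.
\end{proof}

For the rest of this section Assumption~\ref{geo} holds, and (a)--(d) refer to it.
Under this assumption, the constants hidden in $\lesssim$ and $\approx$ depend only
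on $c$. By (a),
\begin{equation}\label{mono}
 G(w,z)\ge c^{-3}G(x,z)\qquad\text{whenever }\rho(w,z)\le\rho(x,z).
\end{equation}

\begin{lemma}\label{E}
If $r>0$ and $\rho(x,y)\le r$, then $E(x,2r)\le(1+c^2)E(x,r)$ and
$E(y,r)\approx E(x,r)$.
\end{lemma}

\begin{proof}
Outside $B(x,r)$ we have $G(x,\cdot)\le c\inf_{B(x,r)}G(x,\cdot)$. With (b) this
gives the first claim. By (d),
$E(y,r)\le G(1_{B(x,2r)}\lambda)(y)\le cE(x,2r)\lesssim E(x,r)$, and $x,y$ may be
interchanged.
\end{proof}

\begin{lemma}\label{layer}
Let $y\in X$ and $0\le a<b$. Let $F$ be a Borel set such that
$\lambda(B(y,s))\le L\lambda(F\cap B(y,s))$ for $a<s\le b$. Then
\[
 E(y,b)\le E(y,a)+c^2L\,G(1_F\lambda)(y).
\]
\end{lemma}

\begin{proof}
For $t>0$ let $Q_t:=\{z\in B(y,b)\setminus B(y,a)\colon G(y,z)>t\}$. If
$Q_t\ne\emptyset$, choose $z\in Q_t$ such that $s:=\rho(y,z)$ satisfies
$Q_t\subset B(y,2s)$. By (a), $G(y,\cdot)>t/c$ on $B(y,s)$. Hence
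\[
 \lambda(Q_t)\le c\,\lambda(B(y,s))\le cL\,\lambda(F\cap\{G(y,\cdot)>t/c\}).
\]
Now integrate over $t$.
\end{proof}

Let $B:=B(x,r)$, $r>0$, and $y\in B$. By (c), Lemma~\ref{layer} applies with $F=B$,
$a=0$, $b=r$, and $E(y,0)\le G(1_B\lambda)(y)$. So there is $\delta=\delta(c)>0$ with
\begin{equation}\label{flat}
 G(1_B\lambda)\ge\delta E(x,r)\qquad\text{on }B .
\end{equation}
Together with (d) and \eqref{dom2}, this yields
\begin{equation}\label{ball}
 R_1^B\approx G(1_B\lambda)/E(x,r)\qquad\text{on }X .
\end{equation}

\begin{proposition}\label{harnack}
There is $K=K(c)>1$ with the following property. If $R>0$, $\rho(x,y)\le R$ and
$E(x,\rho(x,z))\ge KE(x,R)$, then $G(y,z)\approx G(x,z)$.
\end{proposition}

\begin{proof}
Let $r:=\rho(x,z)$. If $K$ is large, then $r>4R$ by Lemma~\ref{E}. Define
$F:=B(z,r)\cap B(y,r)$. For $2R<s\le r$ we have
$B(x,s/2)\subset B(y,s)\subset B(x,2s)$. Since $x\in B(z,r)$, (b) and (c) give
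\[
 \lambda(B(y,s))\le c^3\lambda(B(x,s/2)\cap B(z,r))\le c^3\lambda(F\cap B(y,s)).
\]
By Lemma~\ref{layer}, $E(y,r)\le E(y,2R)+c^5G(1_F\lambda)(y)$. By Lemma~\ref{E},
\[
 E(y,2R)\lesssim E(x,R)\le K\inv E(x,r)\lesssim K\inv E(y,r).
\]
So $E(y,r)\le2c^5G(1_F\lambda)(y)$ if $K$ is large. On the other hand,
$G(1_F\lambda)\le cE(y,r)R_1^F$ by (d) and \eqref{dom2}. Hence
$R_1^F(y)\ge(2c^6)\inv$. By \eqref{mono}, $G(\cdot,z)\ge c^{-3}G(x,z)$ on $F$, and
therefore
\[
 G(y,z)\ge c^{-3}G(x,z)R_1^F(y)\gtrsim G(x,z).
\]
Finally, $E(y,\rho(y,z))\ge E(y,r/2)\gtrsim E(x,r)\gtrsim KE(y,R)$. After enlarging
$K$ we may thus interchange $x$ and $y$.
\end{proof}

\begin{lemma}\label{infinity}
Suppose that $1$ is harmonic, and let $x_0\in X$. Then $G(z,x_0)\to0$ as
$z\to\infty$, and $E(x_0,r)\to\infty$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $(U_m)$ be an exhaustion of $X$ by relatively compact open neighborhoods of
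$x_0$. The measures $\sigma_m:=\ve_{x_0}^{X\setminus U_m}$ have mass $1$, and
$\int p\,d\sigma_m\downarrow0$ for every potential $p$. So $\inf G(\cdot,x_0)=0$, and
the first claim follows from \eqref{mono}. Only (a) has been used so far.

By \eqref{flat}, $G\lambda\ge\delta E(x_0,1)>0$ on $X$. If $G\lambda(x_0)$ were
finite, dominated convergence would give
\[
 \delta E(x_0,1)\le\int G\lambda\,d\sigma_m
 =\iint G(\cdot,z)\,d\sigma_m\,d\lambda(z)\longrightarrow0 .
\]
Hence $\sup_rE(x_0,r)=G\lambda(x_0)=\infty$.
\end{proof}

\begin{corollary}\label{liou-geo}
Suppose that $1$ is harmonic. Then there is $\eta>0$ such that, for every $x_0\in X$,
\begin{equation}\label{martin}
 \liminf\nolimits_{z\to\infty}G(x,z)/G(x_0,z)>\eta\qquad\text{for all }x\in X,
\end{equation}
and the Liouville property holds.
\end{corollary}

\begin{proof}
Proposition~\ref{harnack} and Lemma~\ref{infinity} give \eqref{martin}, which
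excludes the conclusion of Proposition~\ref{liou}.
\end{proof}

\section{Proof of Wiener's test}

We begin with a criterion which needs only Assumption~\ref{green}.

\begin{proposition}\label{criterion}
Let $x_0\in X$ and $M\ge1$. Let $(S_n)$ be a countable family of open sets with union
$\Omega$, and let $t_n>0$ satisfy $M\inv t_n\le G(x_0,\cdot)\le Mt_n$ on $S_n$. Put
$D_y:=\{G(y,\cdot)>MG(x_0,\cdot)\}$ and suppose that
\begin{equation}\label{H}
 \sum\nolimits_nR_1^{S_n\cap D_y}(y)\le M\qquad\text{for every }y\in\Omega .
\end{equation}
Let $A\subset\Omega$ and $\Sigma:=\sum_nt_n\kapo(A\cap S_n)$. Then
$R_1^A(x_0)\le M\Sigma$. If $x\in X$ and $G(x,\cdot)\ge\eta\,G(x_0,\cdot)$ on $\Omega$,
then
\[
 R_1^A(x)\ge\frac{\eta}{2M^2}\,\min\{1,\Sigma\}.
\]
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{upper}, applied to open neighborhoods of
$A\cap S_n$ in $S_n$, and from $R_1^A\le\sum_nR_1^{A\cap S_n}$.

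Let $U\supset A$ be open. For finitely many $n$ choose measures $\mu_n$ on
$U\cap S_n$ with $G\mu_n\le1$. Let $\mu$ be their sum and $s:=G\mu(x_0)$. For
$y\in\Omega$, \eqref{dom2} and \eqref{H} give
\[
 G\mu(y)\le\sum\nolimits_nG(1_{D_y}\mu_n)(y)+Ms\le M(1+s).
\]
By \eqref{dom}, $G\mu\le M(1+s)R_1^U$ on $X$. As $G\mu(x)\ge\eta s$, we get
\[
 R_1^U(x)\ge\frac{\eta s}{M(1+s)}\ge\frac\eta{2M}\min\{1,s\}.
\]
Since $s\ge M\inv\sum_nt_n\|\mu_n\|$, the supremum of the possible values of $s$ is at
least $\Sigma/M$. We conclude by taking the infimum over $U$.
\end{proof}

\begin{corollary}\label{crit-infty}
In addition to the hypotheses on $(S_n)$ in Proposition~\ref{criterion}, suppose that
$1$ is harmonic and that \eqref{martin} holds for some $\eta>0$. Suppose also that
$X\setminus\Omega$ and all $S_n$ are relatively compact, and that every compact set
meets only finitely many $S_n$. Then a set $A\subset X$ is unavoidable if and only if
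$\sum_nt_n\kapo(A\cap S_n)=\infty$.
\end{corollary}

\begin{proof}
Index the family by $\N$. Each term of the series is at most $M$.
Proposition~\ref{criterion} applies to the subfamily $(S_n)_{n\ge N}$, whose union
$\Omega_N$ has a relatively compact complement.

If the series converges, then $R_1^{A\cap\Omega_N}(x_0)<1$ for large $N$. So $A$ is
avoidable, by Proposition~\ref{zero-one}(b). Suppose that it diverges. Given $x\in X$,
choose $N$ with $G(x,\cdot)\ge\eta G(x_0,\cdot)$ on $\Omega_N$. Then
$R_1^A(x)\ge\eta/(2M^2)$, and Proposition~\ref{zero-one}(a) applies.
\end{proof}

Now suppose that Assumption~\ref{geo}(a) holds. Fix $x_0\in X$ and put
\begin{equation}\label{shells}
 h:=G(\cdot,x_0),\qquad S_n:=\{z\ne x_0\colon 2^{n-1}<h(z)<2^{n+1}\},
 \quad n\in\mathbb Z .
\end{equation}
These sets are open, they cover $X\setminus\{x_0\}$, and $G(x_0,\cdot)\approx2^n$ on
$S_n$. If $t\le2^{n-1}$, then $S_n\subset\{h>t\}$. If $t\ge2^k$, then
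$\{h>t\}\setminus\{x_0\}\subset\bigcup_{n\ge k}S_n$. By subadditivity, for
$A\not\ni x_0$,
\begin{equation}\label{series}
 \tfrac14\sum_{n\in\mathbb Z}2^n\kapo(A\cap S_n)\le I(A,x_0)
 \le2\sum_{n\in\mathbb Z}2^n\kapo(A\cap S_n).
\end{equation}
Since $\kap\{h>t\}\le c/t$, the same inclusions show that, for every $A\subset X$ and
$N\in\N$,
\begin{equation}\label{tail}
 \eqref{test}\text{ holds}\quad\Longleftrightarrow\quad
 \sum\nolimits_{n\le-N}2^n\kapo(A\cap S_n)=\infty .
\end{equation}

Suppose next that all of Assumption~\ref{geo} holds. For $y\ne x_0$ and
$R:=\rho(x_0,y)$ define
\[
 B_y^\ast:=\{z\colon E(x_0,\rho(x_0,z))<KE(x_0,R)\},\qquad
 T_y:=B_y^\ast\setminus B(x_0,R/2),
\]
with $K$ from Proposition~\ref{harnack}. Then
\begin{equation}\label{outside}
 G(y,\cdot)\lesssim G(x_0,\cdot)\qquad\text{on }X\setminus T_y .
\end{equation}
Indeed, outside $B_y^\ast$ this is Proposition~\ref{harnack}. For $z\in B(x_0,R/2)$ it
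follows from \eqref{mono}, because $\rho(x_0,z)\le\rho(y,z)$.

\begin{proposition}\label{count}
For every $y\ne x_0$ we have $\sum_{n\in\mathbb Z}R_1^{S_n\cap T_y}\lesssim1$ on $X$.
\end{proposition}

\begin{proof}
The set $B_y^\ast$ is an increasing union of balls $B(x_0,r)$ with
$E(x_0,r)<KE(x_0,R)$. So, by (d),
\begin{equation}\label{star}
 G(1_{B_y^\ast}\lambda)\le cKE(x_0,R).
\end{equation}
With $\delta$ from \eqref{flat}, fix $k\in\N$ such that
$2^k\ge\max\{c^3,2c/\delta\}$. Define
\[
 L_n:=B_y^\ast\cap\{2^{n-k-1}<h<2^{n+k+1}\}.
\]

Let $z\in S_n\cap T_y$, $r:=\rho(x_0,z)$ and $B:=B(x_0,r)$. Then $B\subset B_y^\ast$,
and $h\ge2^{-k}h(z)$ on $B$ by \eqref{mono}. So the set $F:=B\cap\{h>2^kh(z)\}$
satisfies $B\setminus F\subset L_n$. Since $h\in\W$, we have $R_1^F(z)\le2^{-k}$. By
(d) and \eqref{dom2},
\[
 G(1_F\lambda)(z)\le2^{-k}cE(x_0,r)\le\tfrac12\delta E(x_0,r).
\]
Subtracting this from \eqref{flat} and using $r>R/2$, we obtain
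\[
 G(1_{L_n}\lambda)(z)\ge\tfrac12\delta E(x_0,r)\gtrsim E(x_0,R).
\]
This holds for all $z\in S_n\cap T_y$. Hence
$R_1^{S_n\cap T_y}\lesssim G(1_{L_n}\lambda)/E(x_0,R)$ on $X$. No point lies in more
than $2k+2$ of the sets $L_n$, so the claim follows from \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{hit} and \ref{wiener}]
If $M=M(c)$ is large, then $D_y\subset T_y$ by \eqref{outside}, and \eqref{H} holds for
the shells \eqref{shells} by Proposition~\ref{count}. Proposition~\ref{criterion}, with
$t_n=2^n$, $x=x_0$ and $\eta=1$, together with \eqref{series}, proves
Theorem~\ref{hit}.

Let $1$ be harmonic. Corollary~\ref{liou-geo} gives the Liouville property and
\eqref{martin}. The function $h$ is bounded away from $0$ on compact sets, and it
vanishes at infinity by Lemma~\ref{infinity}. So Corollary~\ref{crit-infty} applies to
$(S_n)_{n\le-1}$, and \eqref{tail} finishes the proof.
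\end{proof}

\begin{proof}[Proof of the ``if'' parts of Theorem \ref{exact}]
For (a) see Corollary~\ref{L-suff}. For (b), consider a $g$-space satisfying
\eqref{doubling}. Assumption~\ref{geo}(a) holds, so $h$ vanishes at infinity, and
\eqref{doubling} implies \eqref{martin}.

Let $r:=\rho(x_0,y)$ be large. If $\rho(x_0,z)\le r/2$ or $\rho(x_0,z)\ge2r$, then
$\rho(y,z)\ge\rho(x_0,z)$ or $\rho(y,z)\ge\rho(x_0,z)/2$, respectively. Hence, for
large $M$,
\[
 D_y\subset\{r/2<\rho(x_0,\cdot)<2r\}.
\]
On this annulus $h\approx g(r)$, so it meets a bounded number of the shells
\eqref{shells}. Thus \eqref{H} holds for $(S_n)_{n\le-N}$ if $N$ is large.
Corollary~\ref{crit-infty} and \eqref{tail} give the test \eqref{test}.

The same argument works for the shells
$\{\gamma^{n-1}R<\rho(x_0,\cdot)<\gamma^{n+1}R\}$ with $t_n=g(\gamma^nR)$ and $n$
large. By subadditivity and \eqref{doubling}, the resulting series diverges if and only
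if \eqref{old-test} holds. This is Hansen's theorem.
\end{proof}

\section{Application to collections of balls}

In this section Assumption~\ref{geo} holds and $1$ is harmonic. Let
$Z\subset X\setminus\{x_0\}$ be locally finite. For $z\in Z$ let
$\rho_z:=\rho(x_0,z)$ and $0<2r_z\le d_z\le\rho_z/2$. We suppose that the balls
$B_z':=B(z,d_z)$ are pairwise disjoint, and we define $B_z:=B(z,r_z)$,
\[
 p_z:=\frac{G(1_{B_z}\lambda)(x_0)}{E(z,r_z)},\qquad
 \theta_z:=\min\Bigl\{1,\
 \frac{\lambda(B_z')\,E(z,r_z)}{\lambda(B_z)\,E(x_0,\rho_z)}\Bigr\}.
\]
By \eqref{ball}, $p_z\approx R_1^{B_z}(x_0)$. The condition $\inf_z\theta_z>0$ plays the
role of the separation property in \cite{MV,Ha}. As in \cite[Section 4]{Ha}, we shall
spread the mass of each ball over a larger one.

\begin{theorem}\label{balls}
The union $A$ of the balls $B_z$ is avoidable if $\sum_zp_z<\infty$, and unavoidable if
$\sum_z\theta_zp_z=\infty$. In particular, if $\inf_z\theta_z>0$, then $A$ is
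unavoidable if and only if $\sum_zp_z=\infty$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{ball} and Proposition~\ref{zero-one}(b). For the
second, let $\mu_z:=\theta_zE(z,r_z)\inv1_{B_z}\lambda$. Then $G\mu_z\le c$,
$G\mu_z(x_0)=\theta_zp_z$ and $\|\mu_z\|\le\lambda(B_z')/E(x_0,\rho_z)$.

Let $y\notin B_z'$, and let $w$ be a point of $B_z$ nearest to $y$. Then
$\rho(y,w)\ge d_z/2$. The set $F:=B(w,d_z/2)\cap B(y,\rho(y,w))$ lies in $B_z'$, and
$\lambda(F)\gtrsim\lambda(B_z')$ by (b) and (c). By (a), $G(y,\cdot)\le cG(y,w)$ on
$B_z$ and $G(y,\cdot)\ge c\inv G(y,w)$ on $F$. Hence
\begin{equation}\label{spread}
 G\mu_z(y)\lesssim G(1_{B_z'}\lambda)(y)/E(x_0,\rho_z),\qquad y\notin B_z' .
\end{equation}

Let $J\subset Z$ be finite, $\mu:=\sum_{z\in J}\mu_z$ and $s:=G\mu(x_0)$. Fix
$y\ne x_0$ and put $R:=\rho(x_0,y)$. If $B_z$ meets $T_y$, then
$E(x_0,\rho_z)\approx E(x_0,R)$ by Lemma~\ref{E}. So the corresponding disjoint balls
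$B_z'$, $z\in J$, lie in one ball $B(x_0,b)$ with $E(x_0,b)\lesssim E(x_0,R)$, and at
most one of them contains $y$. By \eqref{spread} and (d), these indices contribute
$\lesssim1$ to $G\mu(y)$. By \eqref{outside}, the others contribute $\lesssim s$. Thus
$G\mu\lesssim1+s$ on $X$, and $G\mu\lesssim(1+s)R_1^A$ by \eqref{dom2}.

Given $x\in X$, we choose $J$ so far out that $G\mu(x)\ge\eta s$, using \eqref{martin},
and so large that $s\ge1$. Then $R_1^A(x)\gtrsim\eta$. By
Proposition~\ref{zero-one}(a), $A$ is unavoidable.
\end{proof}

\section{Application to unimodal L\'evy processes}

\begin{proof}[Proof of Corollary \ref{levy}]
The function $g$ is decreasing, $0<g<\infty$ on $(0,\infty)$, $g(0+)=\infty$,
$g(\infty)=0$, and $g(|\cdot|)$ is excessive and locally integrable. Under these
conditions it is shown in \cite[Section 3]{Ha2}, following \cite[Section 6]{HN}, that
$(\R^d,\W)$ is a balayage space with polar points, that Assumption~\ref{green} holds,
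and that $1$ is harmonic if $q=0$. The proof of Proposition~\ref{radial}, with Lebesgue
measure, gives Assumption~\ref{geo} with $c=c(d)$ and $E(x,r)=V(r)$. This proves (a)
and the first part of (c).

(b) Let $A_s:=A\cap\{G(\cdot,0)>s\}$ and $f(s):=\kapo A_s$. Then $f$ is decreasing and
$I(A_s,0)=sf(s)+\int_s^\infty f(t)\,dt$. If $\int_1^\infty f<\infty$, this tends to $0$
as $s\to\infty$. Then $R_1^{A_s}(0)<1$ for large $s$, so $0$ is irregular.

Otherwise $R_1^{A_s}(0)\ge C\inv$ for all $s$. Let $\zeta$ be an independent exponential
time of rate $q$, with $\zeta=\infty$ if $q=0$. With probability at least $C\inv$, all
entry times $T_{A_s}$ are smaller than $\zeta$. On this event they increase to a time
$T$ which is finite, because $\zeta<\infty$ or $\mathfrak X$ is transient. By quasi-left
continuity the process is at $0$ at time $T$. Since $\{0\}$ is polar, $T=0$ almost
surely on this event. By Blumenthal's law, $0$ is regular for $A$.

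(c) Consider regularly located balls. The function $\kappa$ is increasing and
$\kappa(2r)\le2^d\kappa(r)$. The radii are bounded, so \eqref{ball} and
Proposition~\ref{harnack} give $R_1^{B(z,r_z)}(0)\approx g(|z|)\kappa(r_z)$ for large
$|z|$. The number of centers in $B(0,r)$ is of order $r^d$. Hence, for decreasing
$F\ge0$, the series $\sum_zF(|z|)$ and the integral $\int^\infty r^{d-1}F(r)\,dr$
converge together. If the integral in (c) converges, the union is therefore avoidable.

Suppose that it diverges. We may omit finitely many balls and multiply the radii by a
small constant, so that Theorem~\ref{balls} applies with a constant $d_z$. Up to
constant factors,
\[
 \theta_zp_z\approx g(|z|)\min\{\kappa(\phi(|z|)),1/V(|z|)\}.
\]
The function $V$ increases continuously to $\infty$. Write $\kappa(\phi(r))=m(V(r))$, so
that $m$ is decreasing and $\int^\infty m(v)\,dv=\infty$. We need to show that
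$\int^\infty\min\{m(v),1/v\}\,dv=\infty$. If not, monotonicity gives
$v\min\{m(v),1/v\}\to0$. Then the minimum equals $m(v)$ for large $v$, a contradiction.
\end{proof}

\begin{remark}\label{nondoubling}
Property \eqref{doubling} can fail for these processes. Add to Brownian motion on $\R^3$
independent jumps with L\'evy measure $\sum_{j\ge1}2^{-j}\lambda_j$, where $\lambda_j$ is
the uniform distribution on $B(0,R_j)$ and $R_j\uparrow\infty$. Take $q=0$. The Brownian
part ensures that $V(R)\le CR^2$, so $\lambda_j\ast g(|\cdot|)\le C/R_j$.

Let $g_k$ be the profile of the $2^{-k}$-potential density of the process which has only
the jumps with $j\le k$. It has total mass $2^k$, decreases faster than any power, and
depends only on $R_1,\dots,R_k$. Splitting at the first jump with $j>k$, we get
$g\le g_k+C/R_{k+1}$. Choose recursively $r_k\ge k$ with $g_k(r_k)\le r_k^{-k}$, and then
$R_{k+1}\ge R_k+r_k^k$. Then $g(r_k)\le(1+C)r_k^{-k}$, which is incompatible with
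\eqref{doubling}.
\end{remark}

\section{Necessity of the conditions on $g$}

Here we prove the ``only if'' parts of Theorem~\ref{exact}. Let
$g\colon[0,\infty)\to(0,1]$ be a decreasing bijection.

Consider a connected, locally finite, transient electrical network (see
\cite[Chapter 2]{LP}). Let $\Gamma(\cdot,w)$ be the voltage of the unit current from $w$
to infinity. Then $\Gamma$ is symmetric, and the random walk from $v$ hits $w$ with
probability $\Gamma(v,w)/\Gamma(w,w)$. The effective resistance $\Gamma(w,w)$ is at least
the reciprocal of the total conductance at $w$. Suppose that $\sup\Gamma<1$ and that each
$\Gamma(\cdot,w)$ vanishes at infinity.

Attach to every vertex $v$ a finite set $X_v$ of at least $1/\Gamma(v,v)$ new vertices,
each by an edge of conductance $1$. Let $X:=\bigcup_vX_v$, and put $\pi x:=v$ for
$x\in X_v$. On $X\times X$, the Green function of the enlarged network is
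\[
 G(x,y)=\Gamma(\pi x,\pi y)+1_{\{x=y\}} .
\]
The potential of the uniform probability on $X_v$ equals $\Gamma(v,v)$ at $v$ and is at
most $2\Gamma(v,v)$ everywhere. So the walk from $v$ hits $X_v$ with probability at least
$1/2$. Consequently it visits $X$ infinitely often, and its trace on $X$ is a conservative
transient Markov chain with Green function $G$. The positive superharmonic functions of
this chain form a balayage space on the discrete space $X$. Assumption~\ref{green} holds
by the Riesz decomposition, $1$ is harmonic, and
\begin{equation}\label{cluster}
 \kap X_v\ge(2\Gamma(v,v))\inv .
\end{equation}
Define $\rho(x,x):=0$ and $\rho(x,y):=g\inv(\Gamma(\pi x,\pi y))$ for $x\ne y$. Then
$G\approx g\circ\rho$, distinct points have distances bounded below, and balls are
finite. So we have a $g$-space as soon as $\rho$ satisfies the triangle inequality.

\begin{example}[Failure of the Liouville property]
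Suppose that \eqref{L} fails for $(r_n)$, so that
$\varphi(s):=\sup_ng(r_n+s)/g(r_n)\to0$ as $s\to\infty$. Passing to a subsequence, we may
assume that $r_1>0$, that $\varphi(r_k)\le2^{-k-3}$, and that $\alpha_k:=g(r_k)$ satisfies
$\alpha_{k+1}\le\alpha_k/2$.

Take the ladder with vertices $k^\pm$, $k\in\N$. Join $k^\pm$ to $(k+1)^\pm$ by an edge of
resistance $\alpha_k-\alpha_{k+1}$, and join $k^+$ to $k^-$ by a rung of conductance
$2^{-k}/\alpha_k$. Let $i\le j$ and $w\in\{j^+,j^-\}$. By symmetry,
\[
 \Gamma(i^+,w)+\Gamma(i^-,w)=\alpha_j .
\]
The total conductance at $i^\pm$ is at most $4/\alpha_i$. So a step from $i^\pm$ crosses
the rung with probability at least $2^{-i-2}$. As $\Gamma(\cdot,w)$ is superharmonic,
\[
 \alpha_j\ge\Gamma(i^\pm,w)\ge2^{-i-3}\alpha_j\ge\varphi(r_i)g(r_j)\ge g(r_j+r_i).
\]
Thus distinct points $x,y$ above the levels $i\le j$ satisfy
$r_j\le\rho(x,y)\le r_j+r_i$. Any third point $z$ has $\rho(x,z)\ge r_i$ and
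$\rho(z,y)\ge r_j$. So $\rho$ is a metric.

The expected number of rung crossings is at most $\sum_k2^{-k}$. Hence the walk eventually
stays on one side. Let $u(v)$ be the probability that this is the side $+$. Then $u$ is
bounded and harmonic, and $u(k^+)+u(k^-)=1$. Along the walk, $u$ tends to $0$ or $1$, so it
is not constant. The function $u\circ\pi$ is a non-constant bounded harmonic function on
$X$.
\end{example}

\begin{example}[Failure of Wiener's test]
Suppose that \eqref{doubling} fails. Let $n_k:=2^{k+3}$ and $\ve_k:=1/n_k$, $k\in\N$.
Choose $0<r_1<r_2<\cdots$ such that, with $\alpha_k:=\ve_kg(r_k)$,
\[
 g(2r_k)\le2^{-n_k}\alpha_k,\qquad \alpha_{k+1}\le2^{-n_k-1}\alpha_k .
\]
The $k$-th block of the network consists of vertices $v_{k,0},\dots,v_{k,n_k}$. Put
$\psi(v_{k,i}):=2^{-i}\alpha_k$. Join $v_{k,0}$ to $v_{k+1,0}$ by an edge of resistance
$(\alpha_k-\alpha_{k+1})/(1-\ve_k)$, and also by the path
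$v_{k,0},v_{k,1},\dots,v_{k,n_k},v_{k+1,0}$. The resistance of an edge of this path is the
decrement of $\psi$ along it, divided by $\ve_k$. Then $\psi=\Gamma(\cdot,v_{1,0})$, and the
path carries the current $\ve_k$.

Let $w$ be in block $k$. The vertex $v_{k,0}$ separates the earlier blocks from $w$ and from
infinity. So $\Gamma(v,w)=\psi(w)$ if $v=v_{k,0}$ or $v$ lies in an earlier block. By the
minimum principle on the path, $\Gamma(v,w)\ge\psi(w)$ if $v$ precedes $w$ in block $k$.
Following the path from $w$ to $v_{k+1,0}$, we get
\begin{equation}\label{resist}
 \Gamma(w,w)\le(\psi(w)-\alpha_{k+1})/\ve_k+\alpha_{k+1}\le\psi(w)/\ve_k\le g(r_k).
\end{equation}
Hence $r_k\le\rho(x,y)\le2r_k$ whenever $x\ne y$ lie above blocks $i\le k$, respectively.
Let $z$ be a third point, above block $l$. If $i<k$ and $l<k$, then $\rho(x,y)=\rho(z,y)$.
Otherwise both $\rho(x,z)$ and $\rho(z,y)$ are at least $r_k$. So $\rho$ is a metric.

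Let $x_0\in X_{v_{1,0}}$, and let $A$ be the union of the sets $X_w$ with $w=v_{k,i}$,
$i\ge1$. The total conductance at such a vertex $w$, in the original network, is at most
$3\ve_k/\psi(w)$. So the walk from $x_0$ hits $w$ with probability
$\psi(w)/\Gamma(w,w)\le3\ve_k$. To reach $A$ it must hit some $v_{k,1}$ or $v_{k,n_k}$.
Therefore
\[
 R_1^A(x_0)\le6\sum\nolimits_k\ve_k=3/4,
\]
and $A$ is avoidable.

On the other hand, $G(\cdot,x_0)=\psi(w)$ on $X_w$, and $\kap X_w\ge\ve_k/(2\psi(w))$ by
\eqref{cluster} and \eqref{resist}. The intervals $(\psi(w)/2,\psi(w))$ are pairwise
disjoint, and each contributes at least $\ve_k/4$ to the integral in \eqref{test}. So this
integral is at least $\sum_kn_k\ve_k/4=\infty$.

In any $g$-space, subadditivity shows that the integral in \eqref{test} is bounded by a
constant plus a multiple of the series in \eqref{old-test}. So that series diverges as well,
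and both tests fail for $A$. This completes the proof of Theorem~\ref{exact}.
\end{example}

\end{document}
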